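\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\card}[1]{\lvert #1\rvert}
\title{A short proof of M\"obius expansion over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $A$ be a set of $N$ nonzero elements of a field of characteristic $p$.
Let $S$ be $A+\lambda A^{-1}$, or $Af(A)$ for a nondegenerate M\"obius
map $f$. Zhi proved that $\card S\gg\min\{N^{10/9},(pN^2)^{1/3}\}$, and
that the second term improves to $(pN)^{1/2}$ over prime fields. We give
a two-page, self-contained proof of the stronger bound
$\card S\ge\frac17\min\{N^{5/4},(pN)^{1/2}\}$ over every field. It uses
one auxiliary polynomial and its discriminant, and no incidence theorem.
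\end{abstract}
\maketitle

\section{Introduction}

Throughout, $F$ is a field of characteristic $p$, with $p=\infty$ in
characteristic zero.

\begin{theorem}\label{thm:main}
Let $A\subset F^\times$ be a finite set of $N\ge1$ elements, and let $S$
be one of the following.
\begin{enumerate}
\item[(i)] $S=A+\lambda A^{-1}$, where $\lambda\in F^\times$.
\item[(ii)] $S=Af(A)$, where $f(T)=(\alpha T+\beta)/(\gamma T+\delta)$ is
defined and nonzero on $A$, $\alpha\delta\ne\beta\gamma$, and at least one
of $\alpha\beta$ and $\gamma\delta$ is nonzero.
\end{enumerate}
Then
\[
 \card S\ge\tfrac17\min\{N^{5/4},(pN)^{1/2}\}.
\]
\end{theorem}

The main theorem of Zhi \cite[Theorem~1.1]{Zhi} assumes
$\alpha\beta\gamma\delta\ne0$ in (ii), and states that
\[
 \card S\gg\min\{N^{10/9},(pN^2)^{1/3}\}\ \text{ for every }F,\qquad
 \card S\gg\min\{N^{10/9},(pN)^{1/2}\}\ \text{ for }F=\F_p.
\]
Theorem~\ref{thm:main} implies both bounds. Indeed,
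$(pN)^{1/2}\ge(pN^2)^{1/3}$ if $N\le p$, and trivially
$\card S\ge N>(pN^2)^{1/3}$ if $N>p$.

\subsection*{Previous results and proofs}
Before \cite{Zhi}, Aksoy Yazici, Murphy, Rudnev and Shkredov \cite{AYMRS}
proved $\card{A+A^{-1}}\gg N^{31/30}$ for $N<p^{5/8}$. Over $\F_p$, Balog,
Broughan and Shparlinski \cite{BBS} proved
$\card{A+A^{-1}}\gg\min\{(pN)^{1/2},N^2p^{-1/2}\}$. Over $\mathbb R$, the
exponent $5/4$ is due to Elekes, Nathanson and Ruzsa \cite{ENR}, and
Stevens and Warren \cite{SW} reached $49/38$ up to logarithms.

We know of two existing routes to Zhi's theorem. Zhi's own proof starts
from Lewko's Szemer\'edi--Trotter theorem over arbitrary fields
\cite{Lewko} (see also Miao and Xie \cite{MX}). It then counts rich
M\"obius maps, classifies coincidences between their compositions, proves
a weighted incidence bound by dyadic decomposition, and deduces an energy
estimate. Prime fields need a second, centered argument, which depends on
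an exact constant in a refinement of Lewko's theorem.

The other route uses Le's extension of Lewko's theorem
\cite[Theorem~1.2]{Le}: between $m$ points and $n$ distinct geometrically
irreducible curves from a two-parameter polynomial family of bounded
degree there are $O((mn)^{2/3}+m+n+mn/p)$ incidences. Apply this, as in
\cite{ENR}, to $S\times S$ and $N^2$ translates or dilates of a hyperbola.
The result is Theorem~\ref{thm:main} with an unspecified constant, so the
exponent $5/4$ should be regarded as implicit in \cite{Le}. This deduction
is short, but the work lies in Le's theorem. Its proof needs structural
lemmas on shared components and singular members of the family, and a
contact bound based on derivations of function fields.

\subsection*{What is new}
Our contribution is a direct proof which replaces both the incidence
theorem and the reduction to it. It treats all fields and both cases at
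once, and assumes only linear algebra, unique factorization and the
Sylvester resultant.

The underlying scheme is Lewko's: interpolate with low degree in a third
variable, turn many roots into high multiplicity, and bound the
multiplicities using squarefreeness. Lemma~\ref{lem:disc} is a simple
variant of his multiplicity lemma. Derivatives along a family of curves
are also used in \cite{Le,MX}; see Yu \cite{Yu} for an exposition.

Two choices make the present argument short. First, the third variable
stands for an element of $A$. The substitution $(x,y)\mapsto(x+t,y+f(t))$,
or its multiplicative version, then straightens all the curves at once,
and the contact bound becomes a statement about an ordinary discriminant.
Second, we interpolate over $S\times S$. Every pair in $f(A)\times A$ then
comes with the same $N$ roots, namely the elements of $A$, so there are
no rich objects to select and no exceptional incidences to count.

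\section{The proof}

A nonzero element of a unique factorization domain is \emph{squarefree}
if it is not divisible by the square of a nonunit. Squarefree elements
stay squarefree under localization, since distinct primes either become
units or remain distinct primes.

\begin{lemma}\label{lem:disc}
Let $K$ be a field of characteristic $p$, and let $1\le s\le n<p$ be
integers. Let $P\in K[V,T]$ be squarefree, with $\deg_VP\le d$ and
$\deg_TP\le n$. Then there are at most $2dn/s$ elements $v\in K$ such that
$(T-t)^{s+1}$ divides $P(v,T)$ for some $t\in K$.
\end{lemma}

\begin{proof}
Let $m=\deg_TP$. If $m\le s$, every such $v$ has $P(v,T)=0$, so there are
at most $d$ of them.

Let $m>s$. In $K(V)[T]$ the polynomial $P$ is squarefree of degree less
than $p$, hence coprime to $\partial_TP$. The Sylvester matrix, whose rows
are the coefficient vectors of $T^iP$ $(0\le i<m-1)$ and
$T^i\partial_TP$ $(0\le i<m)$, therefore has a nonzero determinant
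$\Delta\in K[V]$, of degree at most $2dn$. At $V=v$ every row represents a
multiple of $(T-t)^s$, so the matrix has corank at least $s$. Row
operations over $K$ then make $s$ rows divisible by $V-v$. Thus
$(V-v)^s$ divides $\Delta$ for each such $v$.
\end{proof}

\subsection*{A change of variables}
In case (i), let $\circ$ be addition and put $f(T)=\lambda/T$. In case
(ii), let $\circ$ be multiplication and put $g=\alpha T+\beta$,
$h=\gamma T+\delta$. In both cases $S=A\circ f(A)$. Define polynomials
$w,\rho\in F[T]$, a substitution $Q(X,Y,T)\mapsto Q^*(U,V,T)$, and a
derivation $D$ of $F[X,Y,T]$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 &\text{case (i)}&\text{case (ii)}\\ \hline
 w& T^2 & Tgh\\
 \rho& T & Tg\\
 Q^*& Q(U-T,\,V-f(T),\,T) & Q(U/T,\,V/f(T),\,T)\\
 D& w\,\partial_T-T^2\partial_X+\lambda\,\partial_Y
  & w\,\partial_T-ghX\,\partial_X-(\alpha\delta-\beta\gamma)TY\,\partial_Y
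\end{array}
\]
By hypothesis, $w$ has no root in $A$. We need three facts.

\smallskip
(a) The map $Q\mapsto Q^*$ is a ring isomorphism
$F[X,Y,T,1/w]\to F[U,V,T,1/w]$. Its inverse is the substitution
$U=X\circ T$, $V=Y\circ f(T)$.

\smallskip
(b) If $Q$ is a polynomial of degree less than $d$ in each variable, then
$\rho^{d-1}Q^*$ is a polynomial with $\deg_V<d$ and $\deg_T\le3d-3$.
Indeed, in the two cases the monomial $X^iY^jT^k$ gives
\[
 (U-T)^i(VT-\lambda)^jT^{k+d-1-j}
 \qquad\text{and}\qquad
 U^iV^jh^jg^{d-1-j}T^{k+d-1-i}.
\]

(c) The derivation $D$ raises the degree in $T$ by at most $2$, and
$(DQ)^*=w\,\partial_TQ^*$ by the chain rule. Hence, if $x,y,t$ lie in an
extension field of $F$ and $w(t)\ne0$, then for all $j\ge0$,
\begin{equation}\label{eq:key}
 (D^jQ)(x,y,t)=\Bigl[(w\,\partial_T)^j\,Q^*(u,v,T)\Bigr]_{T=t},
 \qquad\text{where } u=x\circ t,\quad v=y\circ f(t).
\end{equation}
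We will use \eqref{eq:key} twice: first with $t\in A$, and then with $t$
transcendental over $F$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=\card S$. Since $M\ge N$, we may assume $N\ge4$. Put
\[
 d=\lceil 6M^2/N\rceil,\qquad s=\lfloor N/4\rfloor,
 \qquad\text{so that}\qquad N\le d\le 7M^2/N,\quad s\ge N/7 .
\]
If $3d\ge p$, then $M^2\ge pN/21$ and we are done. So assume $3d<p$.

\medskip
\noindent\emph{Step 1: interpolation.}
The polynomials $Q\in F[X,Y,T]$ with $\deg_XQ,\deg_YQ<d$ and
$\deg_TQ<N/2$ form a space of dimension at least $d^2N/2\ge3dM^2$. By (b),
the requirement
\begin{equation}\label{eq:vanish}
 Q^*(u,v,T)=0\ \text{ in }F(T)\qquad\text{for all }u,v\in S
\end{equation}
amounts to at most $(3d-2)M^2$ homogeneous linear equations, so it has a
nonzero solution $Q$. Replace $Q$ by the product of its distinct
irreducible factors. The degrees do not increase, and \eqref{eq:vanish}
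still holds, because $Q\mapsto Q^*(u,v,T)$ is a ring homomorphism into a
field. Now $Q$ is squarefree.

\medskip
\noindent\emph{Step 2: counting roots.}
Let $(x,y)\in f(A)\times A$ and $0\le j\le s$. For each $t\in A$, both
$x\circ t$ and $y\circ f(t)$ lie in $S$, so \eqref{eq:key} and
\eqref{eq:vanish} give $(D^jQ)(x,y,t)=0$. The polynomial $(D^jQ)(x,y,T)$
thus has $N$ roots, while by (c) its degree is less than $N/2+2j\le N$.
Therefore
\begin{equation}\label{eq:jets}
 (D^jQ)(x,y,T)=0\ \text{ in }F[T]
 \qquad\text{for all }(x,y)\in f(A)\times A,\quad 0\le j\le s.
\end{equation}

\noindent\emph{Step 3: the discriminant.}
Let $K=F(U)$. Remove from $\rho^{d-1}Q^*\in F[U,V,T]$ all irreducible
factors that lie in $F[T]$, and call the result $P$. Then $Q^*=r(T)P$
with $r\in F(T)^\times$. By (a), $Q^*$ is squarefree in $F[U,V,T,1/w]$,
and no irreducible factor of $P$ is a unit of that ring. So $P$ is
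squarefree in $F[U,V,T]$, and hence in $K[V,T]$. By (b), $\deg_VP\le d$
and $\deg_TP\le3d$.

Given $(x,y)\in f(A)\times A$, define $t\in K$ by $x\circ t=U$, and put
$v=y\circ f(t)\in K$. In the two cases,
\[
 v=y+\frac{\lambda}{U-x}
 \qquad\text{and}\qquad
 v=y\,\frac{\alpha U+\beta x}{\gamma U+\delta x}.
\]
The pole of $v$ determines $x$, except in case (ii) with $\gamma\delta=0$,
where the zero of $v$ does. Then $v$ determines $y$ as well. We thus
obtain $N^2$ distinct elements $v\in K$.

Since $t$ is transcendental over $F$, neither $w$ nor $r$ has a zero or a
pole at $t$. By \eqref{eq:key} and \eqref{eq:jets}, the function
$(w\,\partial_T)^jQ^*(U,v,T)$ vanishes at $T=t$ for $0\le j\le s$. If the
expansion of $Q^*(U,v,T)$ at $t$ began with a nonzero term $c(T-t)^j$,
where $j\le s<p$, this value would instead be $j!\,w(t)^jc\ne0$. Hence
$(T-t)^{s+1}$ divides $P(v,T)$.

Lemma~\ref{lem:disc}, with $n=3d$, now gives $N^2\le6d^2/s$. So
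\[
 N^3\le42\,d^2\le7^4M^4/N^2,
\]
that is, $M\ge N^{5/4}/7$.
\end{proof}

\end{document}
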